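\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\newtheorem{Fact}[Cor]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\bR{\overline{\mathbb R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Optimal cell decompositions for sub-Pfaffian sets]{Optimal cylindrical cell decompositions for sub-Pfaffian sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binyamini and Vorobjov proved that $N$ restricted sub-Pfaffian sets of degree $D$ admit a cylindrical decomposition into cells of bounded *-format, whose number is bounded by an unspecified polynomial in $N$ and $D$. We determine this polynomial. For subsets of $\R^n$ projected from $\R^k$, $k>n$, and a Pfaffian chain of length $r$, the number of cells needed in the worst case has exact order $(ND^{k-n+r+1})^{2^n-1}$. For $k=n$ the exact order is $N^{2^n-1}D^{2^{n-1}(r+2)-1}$.

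Our cells have *-degree polynomial in $D$ and *-format $O(2^n(k-n+1))$, and for $k>n\ge2$ this format is optimal up to an absolute factor. The upper bound for the number of cells also holds for unrestricted Pfaffian functions.
\end{abstract}

\maketitle

\section{Statement of the main results}

\subsection{Setup}

Write $I=[0,1]$, and let $\pi_n$ be the projection to the first $n$ coordinates. A \emph{box} is a product of intervals, possibly unbounded. A \emph{Pfaffian chain} of length $r\ge0$ and degree $\alpha\ge1$ on an open box $G\subset\R^k$ is a sequence of analytic functions $f_1,\dots,f_r$ with
\[
 \partial f_i/\partial x_j=P_{ij}(x,f_1,\dots,f_i),
\]
where the $P_{ij}$ are real polynomials of degree at most $\alpha$. A \emph{Pfaffian function} of degree $\beta\ge1$ is a polynomial of degree at most $\beta$ in $x,f_1,\dots,f_r$.

We fix such a chain and work in a box $H$. In the \emph{restricted case} $H=I^k\subset G$, and in the \emph{unrestricted case} $H=G$.

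\begin{Def}[following \cite{bv}]
A set $X\subset H$ is \emph{semi-Pfaffian} if it is given in $H$ by a Boolean combination of conditions $h=0$, $h>0$ with $h$ Pfaffian. Its degree is the sum of the degrees of these functions. The \emph{sub-Pfaffian} set $\pi_n(X)$ has \emph{format} $k$ and the same \emph{degree} as $X$.

A finite union $\bigcup_\nu\pi_n(X_\nu^\circ)$, where $X_\nu^\circ$ is a connected component of a semi-Pfaffian set $X_\nu\subset H$, has \emph{*-format} $k$ and \emph{*-degree} $\sum_\nu\deg X_\nu$.
\end{Def}

Sets in fewer than $k$ variables are included by adding dummy variables. To present cells we also use semi-Pfaffian subsets of larger cubes $I^\ell$. As in the products formed in \cite{bv}, their chain consists of \emph{copies} of the given chain, evaluated at $k$-tuples of coordinates. We write $\poly_a(D)$ for a quantity bounded by a polynomial in $D$ that depends only on $a$.

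\subsection{Cell decompositions}

All cell decompositions are cylindrical in the given coordinates. The space $\R^0$ is a single cell. A decomposition of $\R^n$ is obtained from one of $\R^{n-1}$ by choosing, on each cell $C'$, continuous functions
\[
 -\infty=\tau_0<\tau_1<\dots<\tau_q<\tau_{q+1}=+\infty,
\]
called \emph{walls}. The cells over $C'$ are the graphs of $\tau_1,\dots,\tau_q$ (\emph{sections}) and the regions between consecutive walls (\emph{sectors}). Decompositions of $I^n$ are defined likewise, with the constants $0$ and $1$ as the lowest and highest sections. A decomposition is \emph{compatible} with a set if that set is a union of cells.

For $1\le n\le k$ put
\begin{equation}\label{eq:e}
 e=\begin{cases}
 (2^n-1)(k-n+r+1),&k>n,\\
 2^{n-1}(r+2)-1,&k=n.
 \end{cases}
\end{equation}

\begin{Thm}\label{thm:main}
Let $Y_1,\dots,Y_N\subset\R^n$, and suppose that each $Y_i$ has *-format $k$ and *-degree at most $D$, or format $k$ and degree at most $D$. In both the restricted and the unrestricted case there is a cell decomposition of $\R^n$, compatible with $\pi_n(H)$ and with every $Y_i$, that has at most
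\[
 c\,N^{2^n-1}D^{e}\quad\text{cells},\qquad c=2^{4^nr^2}(2^nk\alpha)^{O(e)}.
\]
The implied constant is absolute, and the cells are definable in $(\R,+,\cdot,f_1,\dots,f_r)$. In the restricted case the cells contained in $I^n$ have *-format at most $n+2^{n+1}(k-n+1)$ and *-degree $\poly_{k,r,\alpha}(D)$.
\end{Thm}

In particular, the bound is doubly exponential only in $n$. For fixed $n$ it is singly exponential in the format and in the length of the chain.

\subsection{Lower bounds}

Both exponents in Theorem~\ref{thm:main} are exact, and the *-format is best possible up to an absolute factor.

\begin{Thm}\label{thm:lower}
Consider the restricted case.
\begin{enumerate}
\item Suppose that $f_1,\dots,f_r$ depend only on the last $\max(k-n,1)$ variables and are algebraically independent over $\R(x)$. For all $N\ge1$ and $D\ge5n$ there are $Y_1,\dots,Y_N\subset I^n$ of format $k$ and degree at most $D$ such that every compatible cell decomposition of $I^n$ has at least $c'N^{2^n-1}D^e$ cells. Here $c'>0$ depends only on $k$ and $r$. If $n\ge2$, the $Y_i$ also have *-format $k$ and *-degree at most $D$.
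\item Let $k>n\ge2$ and take the chain $\exp x_{n+1},\dots,\exp x_k$. There are finitely many subsets of $I^n$ of *-format $k$ and *-degree $k-n+1$ such that every compatible cell decomposition has a cell with no presentation of *-format less than $2^{n-2}(k-n)$, whatever the *-degree.
\end{enumerate}
\end{Thm}

Part (1) applies, for instance, to $f_i=\exp(\lambda_ix_k)$ with $\lambda_1,\dots,\lambda_r$ linearly independent over $\Q$. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in \S\ref{sec:proofs}.

\subsection{Sets defined by quantified formulas}

The case $k=n$ gives explicit bounds for arbitrary prenex formulas, restricted or not.

\begin{Cor}\label{cor:formulas}
Let $X_1,\dots,X_N\subset H$ be semi-Pfaffian of degree at most $D$. Let $Y_i\subset\pi_n(H)$ be obtained from $X_i$ by quantifying each of $x_{n+1},\dots,x_k$, existentially or universally, over the corresponding side of $H$. Then there is a cell decomposition of $\R^n$ compatible with every $Y_i$ and having at most
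$\poly_{k,r}(\alpha)\,N^{2^k-1}D^{2^{k-1}(r+2)-1}$ cells.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the $X_i$ in $\R^k$ and take the induced decomposition of $\R^n$. Projections, and complements inside the boxes $\pi_j(H)$, take unions of cells to unions of cells.
\end{proof}

\subsection{Comparison with previous results}

The main theorem of Binyamini and Vorobjov \cite[Theorem~1]{bv} treats the restricted case. For a fixed chain it gives $\poly_k(N,D)$ cells, of *-format bounded in terms of $k$ and *-degree $\poly_k(D)$. These bounds are effective but are not computed, and the proof decomposes the whole cube $I^k$. By Theorem~\ref{thm:lower}, a decomposition of $I^k$ can require the order of $(ND)^{2^k-1}$ cells. The earlier constructions of Gabrielov and Vorobjov \cite{gv:cells} and of Pericleous and Vorobjov \cite{pv} have explicit bounds, doubly exponential in a power of the total number of variables, and the format of their cells grows with $D$.

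Binyamini, Novikov and Zak \cite{bnz} extended the theorem of \cite{bv} to sharply o-minimal structures. Binyamini, Carmon and Novikov \cite{bcn} recently obtained polynomial cell decomposition after adjoining the unrestricted exponential to suitable such structures. In both results the polynomials are unspecified. For general unrestricted chains, Gabrielov \cite{gab:rel} and Binyamini, Jones, Schmidt and Thomas \cite[\S6]{bjst} give effective bounds without polynomial dependence on the degree.

For $r=0$ and $k=n$ our bound has order $(ND)^{2^n-1}$, the familiar count for cylindrical algebraic decomposition with McCallum's projection operator; see \cite{bdemw}. Doubly exponential lower bounds in that setting go back to Davenport and Heintz \cite{dh}. Bickerton et al.\ \cite{sharp} used interpolation in an algebraically independent chain to show that Khovanskii's bound is sharp in the degree, and we use this idea in Theorem~\ref{thm:lower}(1).

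Several other ingredients are borrowed. Limits with a hierarchy of small parameters are used in \cite{wilkie,gab:rel}. Approximating sign conditions at two scales comes from \cite{gv:approx}. Lemma~\ref{lem:sard} is a form of the Sard theorem for near-critical values \cite{yomdin,kos}. Selecting a wall by a connected component is the idea of \cite{bv}. What is new is the induction. We keep all the small parameters until the end, and propagate a path lifting property from dimension $n-1$ to dimension $n$. This property handles degenerate cells along with open ones, and each step exactly doubles the exponent in Khovanskii's bound.

We make no claim of optimality for the constant $c$, for the *-degree of the cells, or for Corollary~\ref{cor:formulas}.

\section{Preliminaries on semi-Pfaffian sets}

By \emph{definable} we mean definable in the Pfaffian closure of the real field. This structure is o-minimal and contains every Pfaffian chain on a box \cite{spe}. We use the basic facts of o-minimality \cite{vdd} freely.

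\subsection{Counting components}

Since the constants in Khovanskii's theorem depend on the domain, we recall his argument for a box.

\begin{Fact}[Khovanskii \cite{khov}]\label{fact:khov}
Let $F_1,\dots,F_m$ be Pfaffian functions of degrees $\beta_1,\dots,\beta_m$ on an open box $G\subset\R^m$, with a chain of length $r$ and degree $\alpha$. Put $B=2\alpha+\sum_i(\beta_i+\alpha)$. The system $F=0$ has at most $\beta_1\cdots\beta_m(2^rB)^r$ nondegenerate solutions.
\end{Fact}

\begin{proof}
For $r=0$ this is B\'ezout's theorem. Otherwise replace $f_r$ by a new variable $v$, obtaining functions $\tilde F_i$ on $G\times\R$. Any finite set of nondegenerate solutions survives adding small constants to the $F_i$. So we may assume that $0$ is a regular value of $F$ and $\tilde F$, and count the zeros of $v-f_r$ on the part $\Gamma$ of the curve $\tilde F=0$ lying in a large generic compact box.

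The determinant $J$ of the forms $d\tilde F_1,\dots,d\tilde F_m$ and $dv-\sum_jP_{rj}(x,f_1,\dots,f_{r-1},v)\,dx_j$ has degree at most $B-\alpha-m$. It has opposite signs at consecutive zeros of $v-f_r$ on $\Gamma$. Hence the number of zeros is at most the number of points of $\Gamma$ where $J$ takes a given small regular value, plus half the number of points of $\Gamma$ on the $2(m+1)$ facets. Each of these systems has a chain of length $r-1$ and parameter at most $2B$. By induction the total is at most $\beta_1\cdots\beta_m\bigl((B-\alpha-m)+(m+1)\bigr)(2^rB)^{r-1}$.
\end{proof}

\begin{Lem}\label{lem:b0}
In the same setting, let $S=\{g_1\ge0,\dots,g_s\ge0\}\subset G$, where $\sum\deg g_i\le d$ and $\alpha\le d$. Suppose that $S^\delta=\{g_i\ge-\delta\text{ for all }i\}$ is compact for some $\delta>0$. Then $S$ has at most $2^{r^2}(5md)^{m+r}$ connected components.
\end{Lem}

\begin{proof}
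For small $\delta$, distinct components of $S$ lie in distinct components of $S^\delta$, and hence of the open set $\{g_i>-\delta\text{ for all }i\}$. Each component of this open set has compact closure in $G$, and $g=\prod(g_i+\delta)$ is positive on it and zero on its boundary. After adding a small generic linear function, $g$ has a nondegenerate critical point in each such component. Apply Fact~\ref{fact:khov} with $\beta_i=2d$ and $B\le5md$.
\end{proof}

The next two facts concern semi-Pfaffian subsets of a compact box inside the domain of the chain. They are used only for the statements about the complexity of cells.

\begin{Fact}[{\cite{gab:closure}, \cite[Remark~5.4]{gv:survey}; see also \cite[\S2]{bv}}]\label{fact:closure}
If $X$ is such a set, of degree $D$ in $\ell$ variables $(x,y)$, then $\{(x,y):y\in\overline{X_x}\}$ is semi-Pfaffian with the same chain and has degree $\poly_{\ell,r,\alpha}(D)$.
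\end{Fact}

\begin{Fact}[\cite{gv:strat}]\label{fact:strat}
Such a set is a finite union of analytic manifolds. On each of them, of codimension $p$ say, there vanish $p$ Pfaffian functions with the same chain whose differentials are linearly independent at every point of the manifold.
\end{Fact}

\subsection{Small parameters}

A statement holds \emph{for small} $\eps=(\eps_1,\dots,\eps_p)$ if it holds for all sufficiently small $\eps_1>0$, all $\eps_2>0$ sufficiently small in terms of $\eps_1$, and so on. Thus the order of the parameters matters. Finitely many statements that hold for small $\eps$ hold simultaneously for small $\eps$. All limits in $\eps$ are taken along this filter.

On $\bR^m=[-\infty,\infty]^m$ we use the metric $\dist(u,v)=|\arctan u-\arctan v|$, with $\arctan$ applied to each coordinate. For closed sets, $\dist$ denotes the Hausdorff distance, with the empty set at infinite distance from all other sets.

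A definable family of closed sets $S^\eps\subset\bR^m$ has a Hausdorff limit, which depends definably on any further parameters. Indeed, for $p=1$ the functions $\dist(\cdot,S^\eps)$ converge pointwise by monotonicity, and then uniformly because they are $1$-Lipschitz. For $p>1$ take the limits in $\eps_p,\dots,\eps_1$ in turn.

We use two elementary facts from topology. A sequence of continua (compact connected sets) in a compact metric space has a subsequence converging to a continuum. Two paths in $[0,1]\times\R$ from $\{0\}\times\R$ to $\{1\}\times\R$ must meet if the order of their initial points is opposite to that of their final points.

\section{Cell decomposition for Pfaffian families}

\subsection{Families and stability}

\begin{Def}
A \emph{family over $\R^n$ of type $(m,r,d)$}, where $d\ge\alpha$, consists of sets
\[
 A^\eps=\{z\in G^\eps: g_1^\eps(z)\ge0,\dots,g_s^\eps(z)\ge0\}\subset\R^n\times\R^{m'},\qquad m'\le m,
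\]
given for small $\eps$. Here $G^\eps$ is an open box carrying a chain of length at most $r$ and degree $\alpha$, the $g_i^\eps$ are Pfaffian with $\sum\deg g_i^\eps\le d$, and all these data depend definably on $\eps$. We require that the \emph{thickening}
\[
 A^{\eps,\delta}=\{z\in G^\eps: g_i^\eps(z)\ge-\delta\text{ for all }i\}
\]
be compact for small $(\eps,\delta)$.
\end{Def}

The last requirement is preserved by adding inequalities, thickening, translating and taking fiber products. These are the only operations we shall apply.

\begin{Def}
A definable set $S\subset\R^n\times\R^m$ \emph{has $\gamma$-lifts over} $U\subset\R^n$ if for every definable path $\omega:[0,1]\to U$ and every $u\in S_{\omega(0)}$ there is a continuum $\Lambda\subset[0,1]\times\R^m$ that contains $(0,u)$, meets $\{1\}\times\R^m$, and satisfies
\begin{equation}\label{eq:lift}
 v\in S_{\omega(s)},\quad \dist(u,v)\le\gamma\qquad\text{for all }(s,v)\in\Lambda.
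\end{equation}
A family $A$ is \emph{stable} over a cell $C$ if for all $a\in C$ and $\gamma>0$ there is a neighbourhood $U$ of $a$ in $C$ such that, for small $\eps$, the set $A^\eps$ has $\gamma$-lifts over $U$.
\end{Def}

The neighbourhood $U$ must not depend on $\eps$. It can be shrunk freely, and we always take it definably path connected with compact closure in $C$. Since the conditions \eqref{eq:lift} are definable, $\Lambda$ may be taken to be a path, along which $s$ need not be monotone. We also apply the word ``stable'' to a single definable set, regarded as independent of $\eps$.

\begin{Prop}\label{prop:main}
Given $N$ families over $\R^n$ of type $(m,r,d)$, there is a definable cell decomposition of $\R^n$ such that each family is stable over each cell, and the number of cells is at most $M^{2^n-1}$, where
\[
 M=5\cdot2^{2^nr^2}N\bigl(45^n(m+1)d\bigr)^{m+r+1}.
\]
\end{Prop}

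The rest of this section is devoted to the proof, by induction on $n$. Every family is stable over $\R^0$, so let $n\ge1$. We write points as $(b,t,u)\in\R^{n-1}\times\R\times\R^m$, and $t(S)$ for the projection of a set $S$ to the $t$-axis.

\subsection{Near-critical values}

We first smooth the boundaries. Given $A$, put
\[
 Q=\prod_i(g_i^\eps+\delta)-\delta',\qquad
 \tilde A^{\eps,\delta,\delta'}=A^{\eps,\delta}\cap\{Q\ge0\}.
\]
For small parameters $A^\eps\subset\tilde A^{\eps,\delta,\delta'}\subset A^{\eps,\delta}$. If $\tilde A$ is stable over a cell then so is $A$: for fixed small $\eps$, a limit of $\gamma$-lifts to $\tilde A$ along a sequence of small $(\delta,\delta')$ with $\delta\to0$ is a $\gamma$-lift to $A^\eps$.

We therefore replace each $A$ by $\tilde A$ and absorb $\delta,\delta'$ into $\eps$. Now $A$ has type $(m,r,2d)$, the function $Q$ has degree at most $d$, and:
\begin{enumerate}
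\item[(a)] near each of its points, $A^\eps$ coincides with $\{Q\ge0\}$;
\item[(b)] for each fixed $b$ and small $\eps$, zero is a regular value of $Q(b,\cdot,\cdot)$.
\end{enumerate}
Property (a) holds because all factors of the product are positive on $\tilde A$. Property (b) holds because a definable smooth function has finitely many critical values and $\delta'$ is the last parameter.

Let $\nabla Q=\bigl((1+u_i^2)\,\partial Q/\partial u_i\bigr)_i$ be the gradient in the coordinates $\arctan u_i$, and let $Q_t=\partial Q/\partial t$. With a new \emph{first} parameter $\eta$, define
\[
 E_A^{\eta,\eps}=A^\eps\cap\{Q=0,\ |\nabla Q|^2\le\eta^2Q_t^2\},\qquad
 T_A(b)=\lim_{\eta,\eps}\,t\bigl((E_A^{\eta,\eps})_b\bigr)\subset\bR.
\]
The last inequality has degree at most $2(d+\alpha+1)\le6d$, so $E_A$ has type $(m,r,9d)$.

\begin{Lem}\label{lem:sard}
For every $b$, the set $T_A(b)$ has at most $2^{r^2}(45(m+1)d)^{m+r+1}$ points.
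\end{Lem}

\begin{proof}
Fix $b$. By Lemma~\ref{lem:b0}, the stated number bounds the number of components of $t((E_A^{\eta,\eps})_b)$. It suffices to show that the total length of these components tends to zero.

Choose $u(t)$, definably in all the parameters, with $(b,t,u(t))\in E_A^{\eta,\eps}$. Its domain splits into points and intervals on which $w=\arctan u$ is $C^1$ with monotone coordinates. The number of pieces is bounded independently of $\eta,\eps$. Differentiating $Q(b,t,u(t))=0$ gives
\[
 |Q_t|\le|\nabla Q|\,|w'|\le\eta|Q_t|\,|w'|.
\]
Here $Q_t\ne0$, since otherwise also $\nabla Q=0$, contrary to (b). Hence $|w'|\ge1/\eta$, and each interval has length at most $m\pi\eta$.
\end{proof}

\subsection{The derived families}

Abbreviate the parameters $(\eta,\eps)$ of $E_A$ by $\xi$, and use an independent tuple $\xi'$ for $E_{A'}$. For each ordered pair $A,A'$ of the given families, possibly equal, put
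\begin{align*}
 L_A^{\zeta,\xi}&=\{(b,t,u)\in E_A^\xi:\zeta^2t^2=1\},\\
 K_{A,A'}^{\zeta,\xi,\xi'}&=\{(b,t,u,u'):(b,t,u)\in E_A^\xi,\ (b,t+\zeta,u')\in E_{A'}^{\xi'}\},\\
 R_{A,A'}^{\eps,\delta,\xi'}&=\{(b,t,u,u'):(b,t,u)\in A^{\eps,\delta},\ (b,t,u')\in E_{A'}^{\xi'}\}.
\end{align*}
The family $L$ will detect walls escaping to infinity, $K$ will detect collisions of walls, and $R$ will control $A$ along a wall.

The \emph{derived families} are $A$, $E_A$, $L_A$, $K_{A,A'}$ and $R_{A,A'}$, all regarded as families over $\R^{n-1}$ with $t$ among the fiber variables. There are at most $5N^2$ of them, and they have type
\begin{equation}\label{eq:type}
 (2m+1,\ 2r,\ 18d).
\end{equation}
Thus $m+r+1$ is exactly doubled. This depends on using a single variable $t$ in $K$ and in $R$.

In the next three lemmas $C'\subset\R^{n-1}$ is a definable cell over which all derived families are stable, and
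\[
 T(b)=\{\pm\infty\}\cup\bigcup_AT_A(b).
\]

\begin{Lem}\label{lem:walls}
Each $T_A$ is continuous on $C'$, and $t((E_A^\xi)_b)\to T_A(b)$ uniformly on compact subsets of $C'$. There are continuous walls $\tau_0<\dots<\tau_{q+1}$ on $C'$ with $T(b)=\{\tau_0(b),\dots,\tau_{q+1}(b)\}$. For each finite wall $\tau$ there is an $A$ with $\tau(b)\in T_A(b)$ for all $b\in C'$.
\end{Lem}

\begin{proof}
Fix $a\in C'$ and $\gamma>0$, and choose $U$ as in the definition of stability for all derived families. For small $\xi$, the sets $t((E_A^\xi)_b)$, $b\in U$, are within distance $\gamma$ of each other. Hence so are their limits $T_A(b)$, and $\dist(t((E_A^\xi)_b),T_A(b))\le3\gamma$ on $U$ for small $\xi$. This proves the first sentence.

Now take $\gamma$ so small that distinct points of $T(a)$ are more than $10\gamma$ apart. Let $b\in U$, so that $\dist(T(b),T(a))\le\gamma$. We claim that each $\tau\in T(a)$ has only one point of $T(b)$ within distance $\gamma$.

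Let $\omega$ be a definable path in $U$ from $b$ to $a$. Suppose $t_1\in T_A(b)$ and $\dist(t_1,\tau)\le\gamma$. Lift $\omega$ to $E_A^\xi$, starting from a point whose $t$-coordinate tends to $t_1$, and project the lift to the $(s,t)$-strip. We get a path $p_1^\xi$ on which
\[
 t\in t\bigl((E_A^\xi)_{\omega(s)}\bigr),\qquad\dist(t,\tau)\le3\gamma.
\]
Its initial height tends to $t_1$. Its final height approaches $T_A(a)$, and so tends to $\tau$.

Suppose that $\tau=\pm\infty$ and $t_1\ne\tau$. For small $(\zeta,\xi)$ the path $p_1^\xi$ crosses $|t|=1/\zeta$. So $L_A^{\zeta,\xi}$ has a point over $U$, and by stability it has a point over $a$. Taking the limit in $\xi$, we see that $T_A(a)$ contains $1/\zeta$ or $-1/\zeta$ for every small $\zeta$. This contradicts Lemma~\ref{lem:sard}.

Suppose that $\tau$ is finite, and that $t_2\in T_{A'}(b)$ is also within $\gamma$ of $\tau$, with $t_1<t_2$. Construct $p_2^{\xi'}$ in the same way and lower it by $\zeta$. For small $(\zeta,\xi,\xi')$ the lowered path starts above $p_1^\xi$ and ends below it, so the two meet. This gives a point of $K_{A,A'}^{\zeta,\xi,\xi'}$ over $U$ with $\dist(t,\tau)\le3\gamma$. By stability there is a point over $a$ with $\dist(t,\tau)\le4\gamma$. In the limit in $(\xi,\xi')$ its coordinate $t$ tends to $\tau$. Hence $\tau+\zeta\in T_{A'}(a)$ for every small $\zeta$, which again contradicts Lemma~\ref{lem:sard}. The claim follows.

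Thus $T$ is continuous and has locally constant cardinality. Since $C'$ is connected, its elements, taken in increasing order, are continuous walls. For each wall $\tau$ and each $A$, the set of $b$ with $\tau(b)\in T_A(b)$ is open and closed by continuity of $T_A$. This gives the last assertion.
\end{proof}

\begin{Lem}\label{lem:section}
Each $A$ is stable over the graph of each finite wall $\tau$.
\end{Lem}

\begin{proof}
Choose $A'$ with $\tau\in T_{A'}$ on $C'$. Fix $a\in C'$, and take $\gamma$ so small that distinct points of $T(a)$ are more than $10\gamma$ apart. Choose a neighbourhood $U$ of $a$ on which each wall stays within $\gamma$ of its value at $a$, and over which $R_{A,A'}^{\eps,\delta,\xi'}$ has $\gamma$-lifts for small parameters. Fix a small $\eps$. We show that $A^\eps$ has $\gamma$-lifts over the graph of $\tau|_U$.

Take a definable path $(\omega(s),\tau(\omega(s)))$ in this graph, and a point $u$ in the fiber of $A^\eps$ over its initial point. Let $\delta_\nu\to0$. Each $A^{\eps,\delta_\nu}$ is a neighbourhood of $A^\eps$. By Lemma~\ref{lem:walls} we can therefore choose $\xi'_\nu$ such that:
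\begin{itemize}
\item $R_{A,A'}^{\eps,\delta_\nu,\xi'_\nu}$ has $\gamma$-lifts over $U$;
\item it contains a point $(\omega(0),t_\nu,u,u'_\nu)$ with $\dist(t_\nu,\tau(\omega(0)))\le1/\nu$;
\item $\dist\bigl(t((E_{A'}^{\xi'_\nu})_b),T_{A'}(b)\bigr)\le1/\nu$ for all $b\in U$.
\end{itemize}
Lift $\omega$ from this point and forget the coordinates $u'$. We get a continuum of triples $(s,t,v)$ with $(\omega(s),t,v)\in A^{\eps,\delta_\nu}$ and $\dist(u,v)\le\gamma$.

On this continuum $t$ is within $1/\nu$ of the value of some wall at $\omega(s)$, and within $2\gamma+1/\nu$ of $\tau(a)$. For large $\nu$ that wall must be $\tau$. A limit of these continua therefore consists of triples $(s,\tau(\omega(s)),v)$ with $(\omega(s),\tau(\omega(s)),v)\in A^\eps$. Its projection to $(s,v)$ is the required lift.
\end{proof}

\begin{Lem}\label{lem:sector}
Each $A$ is stable over each sector $C$ between consecutive walls.
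\end{Lem}

\begin{proof}
Fix $(a,t_0)\in C$ and $\gamma>0$. Choose a compact neighbourhood $U_0\times J\subset C$ of $(a,t_0)$, with $J$ an interval. It has positive distance from the walls. By the uniform convergence in Lemma~\ref{lem:walls}, we can \emph{fix} $\eta>0$ such that $E_A^{\eta,\eps}$ has no point over $U_0\times J$ for small $\eps$. That is,
\begin{equation}\label{eq:grad}
 |\nabla Q|>\eta|Q_t|\qquad\text{on }A^\eps\cap\{Q=0\}\text{ over }U_0\times J.
\end{equation}
Choose $\gamma'\le\gamma/2$ such that $J'=\{t:\dist(t,t_0)\le2\gamma'\}$ lies in $J$ and has Euclidean length at most $\eta\gamma/2$. Choose a neighbourhood $U\subset U_0$ of $a$ over which $A^\eps$, as a derived family, has $\gamma'$-lifts for small $\eps$. We show that $A^\eps$ has $\gamma$-lifts over $U\times\{t:\dist(t,t_0)<\gamma'\}$.

Fix a small $\eps$. In the coordinates $\arctan u_i$ consider the vector field
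\[
 V=\frac{\nabla Q}{\eta\sqrt{|\nabla Q|^2+\kappa}},
\]
whose norm is at most $1/\eta$. The set in \eqref{eq:grad} is compact, so for a sufficiently small $\kappa>0$ we have $VQ>|Q_t|$ on it. For $h\ne0$ the field $h\partial_t+|h|V$ therefore strictly increases $Q$ on that set. By (a) and compactness, a forward trajectory of this field starting in $A^\eps$ over $U_0\times J$ exists and stays in $A^\eps$ for as long as $t\in J$.

Let $(\omega(s),\theta(s))$ be a definable path in the neighbourhood above, and let $u$ lie in the fiber of $A^\eps$ over its initial point. Take a $\gamma'$-lift of $\omega$ starting at $(\theta(0),u)$. Its points $(s,t,v)$ have $t\in J'$. To each of them apply the time-one map of the field with $b=\omega(s)$ and $h=\theta(s)-t$. This operation is continuous, fixes the initial point, replaces $t$ by $\theta(s)$, and moves $v$ by at most $|h|/\eta\le\gamma/2$. The image is the required lift.
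\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Decompose $\R^{n-1}$ by applying the induction hypothesis to the derived families. Over each cell use the walls of Lemma~\ref{lem:walls}. Lemmas~\ref{lem:section} and~\ref{lem:sector} give stability.

By \eqref{eq:type}, after $i$ steps we have at most $(5N)^{2^i}/5$ families over $\R^{n-i}$, of type $(2^i(m+1)-1,\,2^ir,\,18^id)$. Since $q$ finite walls produce $2q+1$ cells, Lemma~\ref{lem:sard} bounds the number of cells over each cell of $\R^{n-i-1}$ by
\[
 (5N)^{2^i}\,2^{4^ir^2}\bigl(45\cdot36^i(m+1)d\bigr)^{2^i(m+r+1)}\le M^{2^i}.
\]
Multiply these bounds for $i=0,\dots,n-1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}: the number of cells}

A single family controls all sign conditions on a list of functions.

\begin{Lem}\label{lem:signs}
Let $0\le n\le k$, and let $h_1,\dots,h_s$ be Pfaffian functions on $G$ with $\sum\deg h_i\le D$. There is a family $A$ over $\R^n$ of type $(k-n,\,r,\,8D+2k+\alpha)$ such that, whenever $A$ is stable over a cell, so is every sign set
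\[
 S_\sigma=\{z\in H:\sign h_i(z)=\sigma_i\text{ for all }i\}.
\]
\end{Lem}

\begin{proof}
In the restricted case let $H^{\eps_1}=I^k$. Otherwise let $H^{\eps_1}$ be a semialgebraic family of compact boxes increasing to $G$ as $\eps_1\to0$. Put
\[
 P=\prod_i(h_i^2-\eps_1^2)(h_i^2-\eps_2^2),\qquad
 A^\eps=\{z\in H^{\eps_1}:P^2\ge\eps_3\}.
\]
Suppose that $A^\eps$ has $\gamma$-lifts over $U$ for small $\eps$. Take a definable path in $U$ and a point $z\in S_\sigma$ over its initial point. Fix a small $\eps_1$ such that $z\in H^{\eps_1}$ and $|h_i(z)|>\eps_1$ whenever $\sigma_i\ne0$.

For small $(\eps_2,\eps_3)$ we have $z\in A^\eps$, so the path has a $\gamma$-lift to $A^\eps$ starting at $z$. The lift is connected and $P$ does not vanish on it. Hence on the lift $\sigma_ih_i>\eps_1$ if $\sigma_i\neq0$, and $|h_i|<\eps_2$ if $\sigma_i=0$. A limit of such lifts as $\eps_2\to0$, with $\eps_1$ fixed, is a $\gamma$-lift to $S_\sigma$.
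\end{proof}

\subsubsection*{The case $k>n$}
For each $Y_i$, apply Lemma~\ref{lem:signs} to the list of all functions in its presentation. Apply Proposition~\ref{prop:main} to the resulting $N$ families. Since $m=k-n$ and $d\le11k\alpha D$, the number of cells is as stated.

Let $X^\circ$ be a component of a semi-Pfaffian set defined by one of the lists. If a sign set meets $X^\circ$, then any lift to that sign set starting in $X^\circ$ stays in $X^\circ$. Thus membership in $\pi_n(X^\circ)$ is locally constant on each cell, hence constant. This gives compatibility with every $Y_i$, and likewise with $\pi_n(H)$.

\subsubsection*{The case $k=n$}
Here we make the first step directly, to avoid doubling the chain. Write $H=H'\times H_n$. In the restricted case add $x_n(x_n-1)$ to each of the $N$ lists. Apply Lemma~\ref{lem:signs}, with $n-1$ in place of $n$, to the union of each pair of lists. Proposition~\ref{prop:main}, for $N^2$ families with $m=1$, gives a decomposition of $\R^{n-1}$ compatible with $H'$. Over a cell outside $H'$ we use no finite walls.

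Let $C'\subset H'$ be a cell and $h$ a function from the lists. Lifting points where $h\ne0$ shows that $h(b,\cdot)$ vanishes identically either for all $b\in C'$ or for none. In the second case its zero set $Z_h(b)\subset H_n$ is finite. Lifting the zeros shows that $Z_h$ is continuous on $C'$.

We check that these zeros do not collide. Fix $a\in C'$ and $\gamma$ such that distinct points of $\bigcup_hZ_h(a)$ are more than $10\gamma$ apart. Let $U$ be a neighbourhood of $a$ over which all the sign sets have $\gamma$-lifts. Suppose that for some $b\in U$ two zeros $t_1<t_2$, with $t_j\in Z_{h_j}(b)$, lie within $\gamma$ of the same point $\tau\in\bigcup_hZ_h(a)$. Choose $t\in(t_1,t_2)$ with $(h_1h_2)(b,t)\ne0$.

Lift a path from $b$ to $a$ three times, starting at $t_1$, $t$ and $t_2$, in the sign sets of a pair of lists containing $h_1$ and $h_2$. The outer lifts both end at $\tau$. The middle lift meets neither of them, because $h_1h_2\ne0$ on it. So it ends above or below $\tau$, and must then cross one of them, a contradiction.

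As in Lemma~\ref{lem:walls}, the sets $Z_h(b)$ and the endpoints of $H_n$ now give continuous walls on $C'$. (In the restricted case the endpoints are among the zeros. In the unrestricted case the zeros stay away from them locally, by continuity.) Every function in the lists has constant sign on each resulting cell in $H$. Cells are connected, so the decomposition is compatible with the $Y_i$.

Finally, fix $b$ and a list, and take the product of the functions in the list that do not vanish identically over $b$. By Lemma~\ref{lem:b0}, applied on compact subintervals of $H_n$, it has at most $2^{r^2}(O(\alpha D))^{r+1}$ zeros. So, up to a factor of the form $c$, the number of cells is at most
\[
 (N^2D^{r+2})^{2^{n-1}-1}\cdot ND^{r+1}=N^{2^n-1}D^e.
\]
In both cases the families and their limits, and hence the cells, are definable in $(\R,+,\cdot,f_1,\dots,f_r)$.

\subsection{Proof of Theorem~\ref{thm:main}: the complexity of cells}

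Assume the restricted case. A finite wall for the coordinate $x_j$ comes from one family $E_A^\xi$, in variables $b\in\R^{j-1}$ and at most
\[
 \mu_j=2^{n-j}(k-n+1)
\]
further variables $(t,u)$. The only exception is $j=n=k$, treated below.

By construction, the inequalities defining $E_A^\xi$ are polynomial in the variables, the parameters $\xi$, and copies of the chain whose arguments may be shifted by parameters. Their total degree, including the degree in $\xi$, is $O_{k,\alpha}(D)$. The numbers of copies and of parameters are bounded in terms of $n$. For any fixed $\rho>0$ and small $\xi$, all coordinates on $E_A^\xi$ lie in $[-\rho,1+\rho]$. Choose $\rho$ small and confine the parameters to $(0,\rho]$. The total space of the family is then semi-Pfaffian in a compact box on which the shifted chains are defined.

The limit in the last parameter is obtained by taking the closure, fiberwise over $b$ and the other parameters, and setting the last parameter to zero. Repeating this and using Fact~\ref{fact:closure}, we get a semi-Pfaffian set $E^0\subset I^{j-1+\mu_j}$ of degree $\poly_{k,r,\alpha}(D)$ with $t(E^0_b)=T_A(b)$. It is defined with unshifted copies of the chain. If $j=n=k$ we take $E^0=\{h=0\}$ instead.

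We now present the cells in $I^j$ by induction on $j$. Let $C'\subset I^{j-1}$ be a union of sets $\pi_{j-1}(Z^\circ)$, with $Z\subset I^\ell$ semi-Pfaffian. Let $C$ be the sector over $C'$ between finite walls $\tau<\tilde\tau$, coming from sets $E^0$ and $\tilde E^0$. For each $Z$, writing $b=\pi_{j-1}(z)$, put
\[
 W=\{(z,x_j,t,u,\tilde t,\tilde u):z\in Z,\ (b,t,u)\in E^0,\ (b,\tilde t,\tilde u)\in\tilde E^0,\ t<x_j<\tilde t\,\}.
\]
On a component of $W$ lying over $Z^\circ$, each of $t,\tilde t$ follows a single wall, because the walls are continuous and disjoint. The cell $C$ is the union of the projections to $(b,x_j)$ of those components on which $t=\tau(b)$ and $\tilde t=\tilde\tau(b)$. For a section use one set $E^0$ and the equation $x_j=t$.

The set $W$ has polynomial degree. It has polynomially many components, by the bound for the number of cells already proved. So the *-degree stays $\poly_{k,r,\alpha}(D)$, independently of $N$. The *-format grows by at most $1+2\mu_j$, and
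\[
 \sum_{j=1}^n(1+2\mu_j)\le n+2^{n+1}(k-n+1).
\]
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:lower}(1)}

In any decomposition of $I^n$ the face $x_1=0$ is a union of cells. We discard these cells, and understand all hyperplanes below to be intersected with the rest of the cube. Put
\begin{gather*}
 y_j=\frac{x_j-1/2}{2n}\quad(j<n),\qquad y_n=x_n-\frac12,\\
 \sigma_{ij}=y_i+\dots+y_j,\qquad \rho=\frac1{2^{n+2}n}.
\end{gather*}

\begin{Lem}\label{lem:grid}
Let $S',S''\subset(-\rho,\rho)$ be disjoint nonempty finite sets whose union is linearly independent over $\Q$. A cell decomposition compatible with the union of the hyperplanes
\begin{equation}\label{eq:planes}
 \{y_n=s'\},\quad s'\in S',\qquad\text{and}\qquad\{\sigma_{in}=s''\},\quad i<n,\ s''\in S'',
\end{equation}
has at least $c_n|S'|^{2^{n-1}}|S''|^{2^{n-1}-1}$ cells, where $c_n>0$ depends only on $n$.
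\end{Lem}

\begin{proof}
This is clear for $n=1$, so let $n\ge2$. Put $S_n=S'$, $S_{n-1}=S''-S'$, and $S_{j-1}=S_j-S_j$ for $j<n$. All their elements have absolute value less than $1/(4n)$.

The hyperplanes \eqref{eq:planes} are graphs of continuous functions $I^{n-1}\to I$. Over a cell of the base their union consists of sections, and by connectedness each graph is one of these sections. So the decomposition is compatible with each hyperplane. Intersecting pairs and projecting, we see that the induced decomposition in dimension $j=n-1$ is compatible with
\begin{equation}\label{eq:level}
 \{\sigma_{ij}=s\},\qquad i\le j,\quad s\in S_j.
\end{equation}
For $i<j$ and $s,\tilde s\in S_j$ we have
\begin{equation}\label{eq:diff}
 \pi_{j-1}\bigl(\{\sigma_{ij}=s\}\cap\{y_j=\tilde s\}\bigr)=\{\sigma_{i,j-1}=s-\tilde s\}.
\end{equation}
So compatibility with \eqref{eq:level} holds for every $j<n$. In particular, the points with $y\in S_1\times\dots\times S_n$ lie in distinct cells.

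For $q=2^i$, the set $S_{n-1-i}$ consists of the sums of $q$ elements of $S''-S'$ taken with a fixed pattern of signs. By linear independence,
\[
 |S_{n-1-i}|\ge\max\Bigl\{1,\binom{|S'|}q\Bigr\}\max\Bigl\{1,\binom{|S''|}q\Bigr\}\ge\Bigl(\frac{|S'||S''|}{q^2}\Bigr)^q.
\]
Multiply these bounds for $i=0,\dots,n-2$, and multiply by $|S_n|$.
\end{proof}

It remains to define many hyperplanes with small degree. Let $d=\lfloor D/(5n)\rfloor\ge1$.

Suppose first that $k>n$. Put $u=(x_{n+1},\dots,x_k)$ and $w=k-n+r+1$. By algebraic independence, the polynomials of degree at most $d$ in $s,u,f_1(u),\dots,f_r(u)$ form a space $\mathcal V$ of analytic functions of $(s,u)$ of dimension $p=\binom{d+w}w$. For an open dense set of tuples $z_1,\dots,z_p\in(-\rho,\rho)\times(0,1)^{k-n}$, evaluation at these points is an isomorphism $\mathcal V\to\R^p$. Let $\phi_1,\dots,\phi_p$ be the basis with $\phi_i(z_j)=\delta_{ij}$, and put
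\[
 P=\sum_i\phi_i^2(\phi_i-1)^2,\qquad\deg P\le4d.
\]
Since $\sum\phi_i=1$, at a zero $z$ of $P$ exactly one $\phi_i$ equals $1$ and the others vanish. Then every function in $\mathcal V$, including each coordinate, has the same value at $z$ and at $z_i$. So the zero set of $P$ is exactly $\{z_1,\dots,z_p\}$.

Construct $2N$ such functions $P'_\nu,P''_\nu$, with all the $s$-coordinates of their zeros linearly independent over $\Q$. Define $X_\nu\subset I^k$ by
\[
 X_\nu=\{x_1=0\}\cup\{P'_\nu(y_n,u)=0\}\cup\bigcup_{i<n}\{P''_\nu(\sigma_{in},u)=0\},
\]
and let $Y_\nu=\pi_n(X_\nu)$. The degree is at most $1+4nd\le D$. If $n\ge2$ then $X_\nu$ is connected, since each of its flat pieces meets the face $x_1=0$. In that case the *-degree is also at most $D$. Away from this face, $\bigcup Y_\nu$ is the union \eqref{eq:planes} with $|S'|=|S''|=Np\ge Nd^w/w!$. Lemma~\ref{lem:grid} gives the result.

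If $k=n$, construct $P'_\nu$ in the same way from the polynomials in $s=y_n$ and $f_1(x_n),\dots,f_r(x_n)$. Take for $P''_\nu$ a polynomial in $s$ of degree $d$ with $d$ generic roots in $(-\rho,\rho)$. Now $|S'|=N\binom{d+r+1}{r+1}$ and $|S''|=Nd$. Lemma~\ref{lem:grid} gives the exponent $(r+1)2^{n-1}+2^{n-1}-1=e$, as required.

\subsection{Proof of Theorem~\ref{thm:lower}(2)}

Put $r=k-n$ and $q=2^{n-2}$. Choose numbers $\lambda_{\nu l}\in(0,1)$, for $\nu\le q$ and $l\le r$, linearly independent over $\Q$. Put
\[
 \psi_\nu(x_1)=\frac\rho{3r}\sum_{l=1}^r\exp(\lambda_{\nu l}x_1),\qquad
 Y_{i\nu}=\{\sigma_{in}=\psi_\nu(x_1)\},\quad2\le i\le n.
\]
Adding the equations $x_{n+l}=\lambda_{\nu l}x_1$ presents $Y_{i\nu}$ as the projection of a connected semi-Pfaffian subset of $I^k$ of degree $r+1$.

Identity \eqref{eq:diff} remains true for $i\ge2$ when $s,\tilde s$ are small functions of $x_1$. Applying it $n-2$ times, we see that any compatible decomposition induces a decomposition of $I^2$ compatible with a curve
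\[
 y_2=\psi(x_1),\qquad\psi=\pm\psi_1\pm\dots\pm\psi_q.
\]
So some cell of $I^n$ projects onto an arc of this curve.

Suppose that this cell has a presentation of *-format $\ell$. One of its components $X^\circ\subset I^\ell$ projects onto a subarc. The chain in use is contained in $\exp z_1,\dots,\exp z_\ell$. By Fact~\ref{fact:strat}, $X^\circ$ contains a connected analytic manifold $\Sigma$, of dimension $p$ say, on which $z_1$ is nonconstant and on which $\ell-p$ Pfaffian functions with independent differentials vanish. After shrinking $\Sigma$, we may assume that $z_1$ and $p-1$ other coordinates form a chart on it.

Let $\mathcal K$ be the field generated over $\R$ by the restrictions to $\Sigma$ of the $2\ell$ functions $z_i,\exp z_i$. By the chain rule, the $\ell-p$ polynomials representing our equations have independent differentials along the image of $\Sigma$ in $\R^{2\ell}$. That image therefore lies in a semialgebraic set of dimension $\ell+p$, and
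\[
 \operatorname{tr.deg}_{\R}\mathcal K\le\ell+p.
\]

By Cramer's rule, differentiation with respect to $z_1$ in the chart preserves $\mathcal K$. Since $\psi(z_1)$ is an affine function of $z_2$ on $\Sigma$, all derivatives of $\psi(z_1)$ lie in $\mathcal K$. Inverting a Vandermonde matrix shows that $\exp(\lambda_{\nu l}z_1)\in\mathcal K$ for all $\nu,l$. These $qr$ functions and the $p$ coordinates of the chart are algebraically independent. Hence $\ell\ge qr=2^{n-2}(k-n)$, which completes the proof.

\end{document}
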